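\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\hS}{\mathbf{h\Sigma}}
\newcommand{\hP}{\mathbf{h\Pi}}
\newcommand{\Fs}{\mathbf{F_{\sigma}}}
\newcommand{\Fsd}{\mathbf{F_{\sigma\delta}}}
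\newcommand{\Gd}{\mathbf{G_{\delta}}}
\newcommand{\Gds}{\mathbf{G_{\delta\sigma}}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{$F_{\sigma\delta}$ ideals far beyond Farah ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Farah ideals are those ideals on $\omega$ that are countable intersections of hereditary $\Fs$ sets. Answering a question of Farah, Kwela has recently found $\Fsd$ ideals that are not Farah. Each of them is Kat\v{e}tov equivalent to a Farah ideal. We show that the answer remains negative if unions and intersections of hereditary sets may be iterated any prescribed countable number of times, even if one only asks for an ideal of this form Kat\v{e}tov above the given one. In particular, some $\Fsd$ ideal is contained in no Farah ideal, and no analytic ideal is Kat\v{e}tov above all $\Fsd$ ideals. The same method gives a Farah ideal contained in no countably $2$-determined ideal.

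We also construct an $\Fsd$ ideal and a sequence in a first countable, locally compact Hausdorff space whose set of ideal limit points is not $\Fs$. This answers in the negative a question from [Topology Appl. 312 (2022)].
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin by fixing the terminology. Let $M$ be a countably infinite set. We identify $\cP(M)$ with the Cantor space $2^M$ and call $H\subseteq\cP(M)$ hereditary if $A\subseteq B\in H$ implies $A\in H$. By an ideal on $M$ we mean a hereditary family, closed under finite unions, that contains all finite sets but not $M$. The smallest ideal on $\omega$ is denoted by $\Fin$. An ideal is tall if every infinite set has an infinite subset belonging to it. For ideals $\I$ on $M$ and $\J$ on $N$ we write $\I\leq_K\J$ (the Kat\v{e}tov order) if there is $f:N\to M$ with $f^{-1}[A]\in\J$ for all $A\in\I$. This holds, for instance, when $\J$ contains $\I$ or is the restriction of $\I$ to a set not in $\I$.

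For $C\subseteq\cP(M)$ and $d\geq 1$ let $C^{(d)}$ consist of the sets covered by $d$ members of $C$ together with a finite set. Following \cite{Farah}, an ideal $\I$ is countably $d$-determined if there are hereditary closed sets $C_n$ such that
\[
\I=\bigcap_{n\in\omega}C_n^{(1)}=\bigcap_{n\in\omega}C_n^{(d)}.
\]
Countably $1$-determined ideals are known as Farah ideals (see \cite{HM}). They include all $\Fs$ ideals and all analytic P-ideals, and they have the following description.

\begin{theorem}[{\cite[Theorem B]{HZZ26} and \cite[Theorem 2.3]{Kwela}}]
\label{thm:weak}
An ideal is Farah if and only if it is a countable intersection of hereditary $\Fs$ sets.
\end{theorem}

Farah ideals are $\Fsd$, and \cite[Question 15.2]{Farah} asks about the converse. Kwela \cite[Theorem 3.6]{Kwela} has recently refuted it by constructing a non-tall counterexample and a $\leq_K$-antichain of $\cc$ tall ones. By \cite[Proposition 3.4]{Kwela}, each of these is $\leq_K$-equivalent to an analytic P-ideal, hence to a Farah ideal. This leaves two natural ways of saving a positive answer. One is to ask only for a Farah ideal Kat\v{e}tov above a given $\Fsd$ ideal. The other is to allow more unions and intersections of hereditary sets.

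To make the latter precise, let $\hS_0=\hP_0$ be the class of hereditary clopen sets. For $0<\alpha<\omega_1$ let $\hS_\alpha$ consist of countable unions of members of $\bigcup_{\beta<\alpha}\hP_\beta$, and let $\hP_\alpha$ consist of countable intersections of members of $\bigcup_{\beta<\alpha}\hS_\beta$. Then $\hP_1$ and $\hS_2$ are the classes of hereditary closed and hereditary $\Fs$ sets (cf. \cite[Propositions 2.1 and 2.2]{Kwela}), so Farah ideals are exactly the $\hP_3$ ideals. Passing to complements gives the hierarchy of positive Borel sets, and a theorem of Dyck takes the following form.

\begin{theorem}[{\cite{Dyck}; see also \cite[Section 28]{Kechris}}]
\label{thm:Dyck}
Every hereditary Borel set belongs to $\hP_\alpha$ for some $\alpha<\omega_1$.
\end{theorem}

Dougherty \cite{Dougherty} showed that, for general hereditary sets, the level-by-level version of this theorem fails from the third level on. Kwela's theorem says that it fails at the third level even for ideals.

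Our main result shows that both ways of saving a positive answer fail, even when they are combined. After some preparation in Section $2$, we prove in Section $3$ (Theorem \ref{thm:main}):
\begin{quote}
\emph{For every $0<\alpha<\omega_1$ there is an $\Fsd$ ideal $\cM_\alpha$ such that each $\hP_\alpha$ set containing $\cM_\alpha$ has three members covering the underlying set. In particular, no $\hP_\alpha$ ideal is Kat\v{e}tov above $\cM_\alpha$.}
\end{quote}
This is optimal in three respects. By Theorem \ref{thm:Dyck}, no single Borel ideal works for all $\alpha$. Moreover, three cannot be replaced by two, and $\Fsd$ cannot be replaced by $\Gds$ (Proposition \ref{prop:sharp}). The theorem and its proof have several further consequences:
\begin{itemize}
    \item Sakai \cite{Sakai} proved that there is a $\leq_K$-largest analytic P-ideal. In contrast, $\Fsd$ ideals do not even have an analytic upper bound (Corollary \ref{cor:unbounded}).
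    \item For every $\alpha$, each $\Fs$ ideal is $\leq_K$-equivalent to an $\Fsd$ ideal that is not $\hP_\alpha$. Hence both parts of \cite[Theorem 3.6]{Kwela} hold with ``not Farah'' strengthened to ``not $\hP_\alpha$'' (Theorem \ref{thm:antichain}).
    \item Farah's lifting theorem for homomorphisms into $\cP(\omega)/\I$, in the form given in \cite{Biba}, assumes that $\I$ is countably $80$-determined. As noted there, all $\Fsd$ ideals known at that time were countably $d$-determined for every $d$. In Section $4$ we find a Farah ideal contained in no countably $2$-determined ideal. We do not know whether the conclusion of the lifting theorem holds for our ideals.
\end{itemize}

Section $5$ concerns the set $\Lambda_z(\I)$ of $\I$-limit points of a sequence $z$, that is, of limits of the subsequences $z\restriction A$ with $A\notin\I$. He, Zhang and Zhang \cite[Theorem 4.5]{HZZ22} proved that in first countable Hausdorff spaces this set is $\Fs$ whenever $\I$ is Farah. They asked whether it suffices that $\I$ be $\Fsd$ \cite[Question 4.9]{HZZ22}. For Polish spaces the answer is positive by \cite[Theorem 4.3]{Kwela}. We show that in general it is negative.

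We will work with the tree $3^{<\omega}$, whose elements we call nodes. The length of $s$ is $\lh(s)$, concatenation is written $s\cat t$, and $[s]=\{x\in3^\omega:\ s\subseteq x\}$. For $x\in3^\omega$ we put $A_x=\{x\restriction n:\ n\in\omega\}$. A tree is a set $T$ of nodes closed under initial segments, and $x$ is its branch if $A_x\subseteq T$. For $i\in3$, the constant sequences with value $i$ are denoted by $\langle i\rangle_n$ and $\langle i\rangle_\infty$. We write $\|s\|_i$ for the number of terms of $s$ different from $i$, and $\Q_i$ for the set of all $x\in3^\omega$ eventually equal to $i$. If $R\subseteq Z\times Y$, then $R_z$ is the section of $R$ at $z$. The image of an ultrafilter $\cU$ under a map $f$ is denoted by $f(\cU)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Brooms cannot be separated from branches}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

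From now on we fix $0<\alpha<\omega_1$ and an injection $e:\alpha\to\omega$ with $e(0)=0$. We will freely use the following fact, which is immediate by induction: preimages under continuous $\subseteq$-preserving maps $\cP(M)\to\cP(N)$ preserve the classes $\hS_\beta$ and $\hP_\beta$.

\begin{definition}
Let $i\in3$ and $B\subseteq3^{<\omega}$.
\begin{itemize}
    \item A node $t$ \emph{splits} $B$ if at least two of the nodes $t\cat(0)$, $t\cat(1)$, $t\cat(2)$ are initial segments of members of $B$.
    \item $B$ is \emph{$i$-thin} if, whenever $t_0\subseteq\ldots\subseteq t_r$ split $B$ and $\|t_0\|_i<\ldots<\|t_r\|_i$, there are ordinals $\alpha>\gamma_0>\ldots>\gamma_r$ with $e(\gamma_l)\leq\lh(t_l)$ for all $l\leq r$.
    \item An \emph{$i$-broom} is an $i$-thin tree $T$ such that all branches of $T$ are in $\Q_i$ and for each $n$ at most one $t\in T\cap3^{n+1}$ satisfies $t(n)\neq i$.
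\end{itemize}
\end{definition}

The idea of keeping the Borel class low by making irrational branches isolated comes from \cite{Kwela}, and Lemma \ref{lem:branches} is a transfinite version of the category argument in \cite[Lemma 3.5]{Kwela}. Similar broom-shaped sets were used for a different purpose by Talagrand \cite{Talagrand} and Kova\v{r}\'{i}k \cite{Kovarik}.

\begin{lemma}
\label{lem:thin}
Let $i\in3$.
\begin{itemize}
    \item[(a)] The $i$-thin sets form a hereditary closed family containing all sets $A_x$.
    \item[(b)] If $B$ is $i$-thin and $x\in3^\omega\setminus\Q_i$, then there is $n$ such that every $t\in B$ extending $x\restriction n$ belongs to $A_x$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): If $B$ is not $i$-thin, then this is witnessed by a finite subset of $B$, and no superset of that subset is $i$-thin. No node splits $A_x$.

(b): Otherwise members of $B$ leave $x$ at arbitrarily late positions, so infinitely many initial segments of $x$ split $B$. Since $x\notin\Q_i$, we can choose among them $t_0\subseteq t_1\subseteq\ldots$ with $\|t_l\|_i$ strictly increasing. Consider the tree of all finite sequences $\alpha>\gamma_0>\ldots>\gamma_r$ satisfying $e(\gamma_l)\leq\lh(t_l)$ for $l\leq r$. It is finitely branching, and it is infinite because $B$ is $i$-thin. K\H{o}nig's lemma now gives an infinite decreasing sequence of ordinals, a contradiction.
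\end{proof}

\begin{lemma}
\label{lem:branches}
Let $i\in3$. If an $\hP_\alpha$ set $H\subseteq\cP(3^{<\omega})$ contains all $i$-brooms, then $A_x\in H$ for comeager many $x\in3^\omega$.
\end{lemma}

\begin{proof}
Call a triple $(u,\gamma,G)$ a \emph{task} if $u\in3^{<\omega}$, $\gamma<\alpha$, $e(\gamma)\leq\lh(u)$, $G\in\hS_\gamma$, and $A_x\notin G$ for comeager many $x\in[u]$. First observe:
\begin{itemize}
    \item[$(*)$] If $\beta\leq\alpha$, $G'\in\hP_\beta$ and $\{x\in[v]:\ A_x\notin G'\}$ is non-meager, then there is a task $(u,\gamma,G)$ with $v\subseteq u$, $\gamma\leq\beta$ and $G'\subseteq G$.
\end{itemize}
Indeed, $G'$ is a countable intersection of sets $G$, each lying in some $\hS_\gamma$ with $\gamma\leq\beta$ and $\gamma<\alpha$. For one of them the Borel set $\{x\in[v]:\ A_x\notin G\}$ is non-meager. It is then comeager in some $[u]$ with $v\subseteq u$, and $u$ can be taken as long as we wish.

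Suppose that $\{x:\ A_x\notin H\}$ is non-meager. We will find an $i$-broom outside $H$. Fix $i'\in3\setminus\{i\}$. We recursively choose tasks $(u_m,\gamma_m,G_m)$ and nodes $w_m\subseteq u_m$. Whenever $\gamma_m>0$, we also fix a representation $G_m=\bigcup_{k\in\omega}G_{m,k}$ with $G_{m,k}\in\bigcup_{\beta<\gamma_m}\hP_\beta$.

Put $w_0=\emptyset$ and use $(*)$ to get a task $(u_0,\gamma_0,G_0)$ with $H\subseteq G_0$. If $\gamma_0=0$, the construction ends here. Otherwise, at step $m>0$ we treat the first pair $(p,k)$, in a fixed enumeration of $\omega\times\omega$, that has not been treated yet and satisfies $p<m$ and $\gamma_p>0$. Let
\[
w_m=u_p\cat\langle i\rangle_l,
\]
where $l$ is so large that $\lh(w_m)\geq\lh(u_{m-1})$. By $(*)$ there is a task $(u_m,\gamma_m,G_m)$ such that
\[
w_m\cat(i')\subseteq u_m,\qquad\gamma_m<\gamma_p,\qquad G_{p,k}\subseteq G_m.
\]
We call $p$ the parent of $m$. The ancestors of $m$ are $m$ itself, its parent, the parent of its parent, and so on down to $0$. Note that every pair $(p,k)$ with $\gamma_p>0$ is eventually treated.

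Put $y_m=u_m\cat\langle i\rangle_\infty$ and $T=\bigcup_mA_{y_m}$. We show by induction on $\gamma_p$ that $T\notin G_p$ for all $p$. If $\gamma_p=0$, then $\{x:\ A_x\notin G_p\}$ is clopen and comeager in $[u_p]$, so it contains $y_p$. Thus $T\notin G_p$ by heredity. If $\gamma_p>0$, then for each $k$ there is $m$ with $\gamma_m<\gamma_p$ and $G_{p,k}\subseteq G_m$, so again $T\notin G_p$. In particular $T\notin G_0$, and hence $T\notin H$.

It remains to check that $T$ is an $i$-broom. The intervals $I_m=[\lh(w_m),\lh(u_m))$ are pairwise disjoint, and induction on $m$ gives:
\begin{itemize}
    \item[$(**)$] If $y_m(n)\neq i$, then $n\in I_p$ for some ancestor $p$ of $m$, and consequently $y_m\restriction(n+1)=u_p\restriction(n+1)$.
\end{itemize}
Since $n$ determines $p$, at most one $t\in T\cap3^{n+1}$ has $t(n)\neq i$.

Applying $(**)$ to $n=\lh(w_p)$, where $p>0$, we see that $w_p\cat(i')\subseteq y_m$ only if $p$ is an ancestor of $m$. This has two consequences. First, $u_p\subseteq y_m$ implies that $p$ is an ancestor of $m$ (trivially also for $p=0$). Second, for $m>0$ the tree $\bigcup_{l<m}A_{y_l}$ contains $w_m$ but not $w_m\cat(i')$, so adding $A_{y_m}$ to it creates no splitting node other than $w_m$. Therefore every node splitting $T$ is $w_m$ for some $m>0$.

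Assign to $w_m$ the ordinal $\gamma_p$, where $p$ is the parent of $m$. Then $e(\gamma_p)\leq\lh(u_p)\leq\lh(w_m)$ and $\|w_m\|_i=\|u_p\|_i$. Suppose that $w_m\subseteq w_{m'}$ and $\|w_m\|_i<\|w_{m'}\|_i$, and let $p'$ be the parent of $m'$. Then $p\neq p'$ and $u_p\subseteq w_{m'}\subseteq y_{p'}$, so $p$ is a proper ancestor of $p'$ and $\gamma_p>\gamma_{p'}$. This shows that $T$ is $i$-thin.

Finally, suppose that $x\notin\Q_i$ is a branch of $T$, and let $n$ be given by Lemma \ref{lem:thin}(b). Some $y_m$ extends $x\restriction n$. By the choice of $n$ we get $x=y_m\in\Q_i$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-extendable counterexamples to Farah's question}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our ideals live on sets of finite colourings. Their definition imitates the ideal of nowhere dense subsets of the rationals (see \cite{FS}): a set is outside the ideal if it is dense below some condition. However, we use one class of conditions for the words ``some condition'' and a smaller one for testing density. We describe the construction in general, as it will be used again in Section $4$.

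\begin{definition}
\label{def:scheme}
A \emph{scheme} consists of:
\begin{itemize}
    \item[(S1)] pairwise disjoint non-empty finite sets $S_n$ and sets $X_n\subseteq S_n\times3$ projecting onto $S_n$, for $n\in\omega$; we write $X=\bigcup_nX_n$;
    \item[(S2)] a closed subset of $\cP(X)$ with at least one infinite member; its members are called \emph{safe};
    \item[(S3)] a family of free ultrafilters on $X$, called \emph{good}, which includes every free ultrafilter having a safe member.
\end{itemize}
Let $\Omega_n$ be the set of all functions $c:S_n\to3$ whose graph is contained in $X_n$, and let $\Omega=\bigcup_n\Omega_n$. For $Y\subseteq X$ put
\[
\widehat{Y}=\{c\in\Omega:\ \text{the graph of }c\text{ meets }Y\}.
\]
For $j\geq1$ let $P_j=\bigcup_n(X_n)^j$, with projections $\pi_k:P_j\to X$ for $k<j$. An ultrafilter $\cU$ on $P_j$ is \emph{good} if all $\pi_k(\cU)$ are good. For $\sigma\in(X_n)^j$ let $\Omega(\sigma)$ consist of those $c\in\Omega_n$ for which $c(s)=i$ whenever $(s,i)$ is the earliest term of $\sigma$ with first coordinate $s$. Thus $\emptyset\neq\Omega(\sigma\cat\tau)\subseteq\Omega(\sigma)$ for all $\tau\in(X_n)^{<\omega}$.

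For $A\subseteq\Omega$ and a possibly empty sequence $\bar{K}=(K_0,\ldots,K_{r-1})$ of safe sets define
\[
E_j(A,\bar{K})=\bigcup_{n\in\omega}\Big\{\sigma\in(X_n)^j:\ A\cap\Omega(\sigma\cat\tau)=\emptyset\text{ for some }\tau\in\prod_{l<r}(K_l\cap X_n)\Big\}.
\]
A \emph{witness} for $A$ is a good ultrafilter on some $P_j$ that contains none of the sets $E_j(A,\bar{K})$. Finally,
\[
\cM=\{A\subseteq\Omega:\ A\text{ has no witness}\}.
\]
\end{definition}

\begin{lemma}
\label{lem:ideal}
The following hold for every scheme.
\begin{itemize}
    \item[(a)] $\cM$ is an ideal on $\Omega$.
    \item[(b)] Suppose that $Y\subseteq X$ belongs to no good ultrafilter and $|Y\cap X_n|\leq1$ for all $n$. Suppose also that there is a safe set $K$ such that for each $(s,i)\in Y$ we have $(s,i')\in K$ for some $i'\neq i$. Then $\widehat{Y}\in\cM$.
    \item[(c)] For each $j\geq1$, the set $R^j\subseteq\cP(\Omega)\times\cP(P_j)$ of all pairs of the form $(A,E_j(A,\bar{K}))$ is $\Fs$.
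\end{itemize}
\end{lemma}

\begin{proof}
(a): A witness for a set is a witness for all its supersets, so $\cM$ is hereditary. If $A$ is finite, then $E_j(A,\emptyset)$ is cofinite. Good ultrafilters are free, so $A\in\cM$. All sets $E_j(\Omega,\bar{K})$ are empty, and good ultrafilters exist by (S2) and (S3). Hence $\Omega\notin\cM$.

Let $\cU$ be an ultrafilter on $P_j$ that is a witness for $A\cup B$ but not for $A$. We will find a witness for $B$. There is $\bar{K}=(K_0,\ldots,K_{r-1})$ with $E=E_j(A,\bar{K})\in\cU$. For $\sigma\in E$ choose $\tau_\sigma$ as in the definition of $E$, and define $f:E\to P_{j+r}$ by $f(\sigma)=\sigma\cat\tau_\sigma$. The ultrafilter $\cV=f(\cU)$ is good. Indeed, $\pi_k(\cV)=\pi_k(\cU)$ for $k<j$, while for $l<r$ the ultrafilter $\pi_{j+l}(\cV)$ is free and contains $K_l$. Since $A\cap\Omega(f(\sigma))=\emptyset$ for all $\sigma\in E$, for each finite sequence $\bar{L}$ of safe sets we have
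\[
f^{-1}[E_{j+r}(B,\bar{L})]\subseteq E_j(A\cup B,\bar{K}\cat\bar{L})\notin\cU.
\]
Thus $\cV$ is a witness for $B$.

(b): We claim that for every $j\geq1$,
\[
P_j=E_j(\widehat{Y},\emptyset)\cup E_j(\widehat{Y},(K))\cup\bigcup_{k<j}\pi_k^{-1}[Y].
\]
This suffices, as a witness for $\widehat{Y}$ would contain none of the sets on the right. Let $\sigma\in(X_n)^j$ have no term in $Y$. If $Y\cap X_n=\emptyset$, then $\widehat{Y}\cap\Omega_n=\emptyset$ and $\sigma\in E_j(\widehat{Y},\emptyset)$. If $Y\cap X_n=\{(s,i)\}$, take $i'\neq i$ with $(s,i')\in K$. Every $c\in\Omega(\sigma\cat((s,i')))$ satisfies $c(s)\neq i$, so $\sigma\in E_j(\widehat{Y},(K))$.

(c): The set $E_j(A,\bar{K})\cap(X_n)^j$ depends only on $A\cap\Omega_n$ and the sets $K_l\cap X_n$. So for a fixed length of $\bar{K}$ the pairs in question form a continuous image of a compact space.
\end{proof}

\begin{lemma}[Folklore]
\label{lem:compact}
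Let $Z$ be a compact metrizable space, $P$ a countably infinite set, and $R\subseteq Z\times\cP(P)$ an $\Fs$ set. Let $\J(z)$ consist of the subsets of $P$ covered by a finite set and finitely many members of $R_z$. Then $\J(z)=\bigcup_{q\in\omega}\J^q(z)$, where $\J^0(z)\subseteq\J^1(z)\subseteq\ldots$ are hereditary and $\{z:\ W\in\J^q(z)\}$ is closed for all $q\in\omega$ and $W\subseteq P$.
\end{lemma}

\begin{proof}
Write $R\cup(Z\times[P]^{<\omega})$ as an increasing union of compact sets $C^q$. Let $\J^q(z)$ consist of the sets covered by at most $q$ members of the section $C^q_z$. Then $\{z:\ W\in\J^q(z)\}$ is a finite union of projections of compact sets.
\end{proof}

Now we define the scheme used in the main theorem.

\begin{definition}
\label{def:main}
Let $S_n=3^{n+1}$ and $X_n=\{(s,i)\in S_n\times3:\ s(n)\neq i\}$. The safe sets are the sets
\[
K(B,i)=\{(s,i')\in X:\ s\in B,\ i'\neq i\},
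\]
where $i\in3$ and $B$ is $i$-thin.

Each free ultrafilter $\cU$ on $X$ has a \emph{colour} and a \emph{limit}. These are the unique $i\in3$ and $x\in3^\omega$ such that $\cU$ contains $X\cap(\{s:\ x\restriction n\subseteq s\}\times\{i\})$ for all $n$. We call $\cU$ \emph{thin} if it contains $X\cap(B\times\{i\})$ for some $i$-thin $B$, where $i$ is its colour. We declare $\cU$ good unless it is thin and its limit belongs to $\Q_i$.

The family $\cM$ obtained from these data is denoted by $\cM_\alpha$.
\end{definition}

\begin{lemma}
\label{lem:null}
Definition \ref{def:main} describes a scheme. If $T$ is an $i$-broom and $Y=X\cap(T\times\{i\})$, then $Y$ belongs to no good ultrafilter and $\widehat{Y}\in\cM_\alpha$.
\end{lemma}

\begin{proof}
Since there are three colours, for all $s\in S_n$ and $i\in3$ there is $i'\neq i$ with $(s,i')\in X_n$. In particular, (S1) holds and each set $K(A_x,i)$ meets every $X_n$. Together with Lemma \ref{lem:thin}(a) this gives (S2).

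To verify (S3), let $\cU$ be a free ultrafilter containing a safe set $K(B,i)$. Let $i'$ be its colour and $x$ its limit, so that $i'\neq i$. It suffices to show that $x\notin\Q_{i'}$. Suppose that $x\in\Q_{i'}$. Then $x\notin\Q_i$, so Lemma \ref{lem:thin}(b) gives $X\cap(A_x\times\{i'\})\in\cU$. But this set is finite by the definition of $X$, a contradiction.

Any free ultrafilter containing $Y$ is thin, has colour $i$, and its limit is a branch of $T$. So it is not good. By the definition of a broom, $|Y\cap X_n|\leq1$ for all $n$. Hence Lemma \ref{lem:ideal}(b) applies with $K=K(T,i)$.
\end{proof}

The next lemma is responsible for the low Borel class of $\cM_\alpha$. The point is that if a good ultrafilter has as few thin projections as possible, then their limits are isolated in a suitable sense. A quantifier over these limits can then be replaced by a quantifier over nodes.

\begin{lemma}
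\label{lem:complexity}
Consider the scheme from Definition \ref{def:main}. Let $j\geq1$, let $Z$ be a compact metrizable space, and let $R\subseteq Z\times\cP(P_j)$ be $\Fs$. Then the set
\[
Z^+=\{z\in Z:\ \text{some good ultrafilter on }P_j\text{ is disjoint from }R_z\}
\]
is $\Gds$.
\end{lemma}

\begin{proof}
The set $Z^+$ is a finite union according to the colours of the $j$ projections of the ultrafilter. So we may fix $i_0,\ldots,i_{j-1}\in3$ and add to each $R_z$ the set of all $\sigma\in P_j$ whose sequence of second coordinates is not $(i_0,\ldots,i_{j-1})$. Then $\pi_k(\cU)$ has colour $i_k$ whenever $\cU$ is a free ultrafilter disjoint from $R_z$. For such $\cU$ put
\[
\Th(\cU)=\{k<j:\ \pi_k(\cU)\text{ is thin}\}.
\]
Let $s_k(\sigma)\in3^{<\omega}$ denote the first coordinate of $\pi_k(\sigma)$.

For $F\subseteq j$ let $\J_F(z)$ be the smallest hereditary family closed under finite unions that contains all finite sets, all members of $R_z$, and all sets $s_k^{-1}[B]$, where $k\in j\setminus F$ and $B$ is $i_k$-thin. An ultrafilter $\cU$ is disjoint from $\J_F(z)$ if and only if it is free, disjoint from $R_z$, and satisfies $\Th(\cU)\subseteq F$. By Lemma \ref{lem:thin}(a), we can write $\J_F(z)=\bigcup_q\J_F^q(z)$ as in Lemma \ref{lem:compact}.

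For $v=(v_k)_{k\in F}\in(3^n)^F$ let
\[
N(v)=\{\sigma\in P_j:\ \forall_{k\in F}\ v_k\subseteq s_k(\sigma)\}.
\]
Extensions and restrictions of such tuples are understood coordinatewise. If $F=\emptyset$, then there is only the empty tuple, and $N(\emptyset)=P_j$.

We claim that $z\in Z^+$ if and only if there are $F\subseteq j$, $q,n\in\omega$ and $u\in(3^n)^F$ such that:
\begin{itemize}
    \item[(i)] for each $m\geq n$, at most one $v\in(3^m)^F$ extending $u$ has $N(v)\notin\J_F^q(z)$;
    \item[(ii)] for each $r\in\omega$ there are $m\geq n$ and $v\in(3^m)^F$ extending $u$ such that $N(v)\notin\J_F^r(z)$ and $\|v_k\|_{i_k}\geq r$ for all $k\in F$.
\end{itemize}
For fixed $F,q,n,u$, condition (i) defines a closed subset of $Z$ and condition (ii) a $\Gd$ subset. So the claim will finish the proof.

Assume first that (i) and (ii) hold. For $r\geq q$ let $v^r$ be given by (ii). Every restriction $v$ of $v^r$ that extends $u$ satisfies $N(v)\notin\J_F^q(z)$. By (i), the tuples $v^r$ are therefore pairwise comparable. Hence they are restrictions of a single $x=(x_k)_{k\in F}\in(3^\omega)^F$, and $x_k\notin\Q_{i_k}$ for all $k\in F$. For each $m$ we have $N(x\restriction m)\supseteq N(v^r)$ for all large $r$, so $N(x\restriction m)\notin\J_F(z)$. The sets $N(x\restriction m)$ decrease, so they all belong to one ultrafilter $\cU$ disjoint from $\J_F(z)$. For $k\in F$ the limit of $\pi_k(\cU)$ is $x_k\notin\Q_{i_k}$, and for $k\notin F$ the ultrafilter $\pi_k(\cU)$ is not thin. Thus $\cU$ is good and $z\in Z^+$.

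Conversely, let $z\in Z^+$. Among the good ultrafilters disjoint from $R_z$ choose $\cU$ for which $F=\Th(\cU)$ is minimal with respect to inclusion. For $k\in F$ let $x_k$ be the limit of $\pi_k(\cU)$. Since $\cU$ is good, $x_k\notin\Q_{i_k}$. Put $x=(x_k)_{k\in F}$ and
\[
D=\{\sigma\in P_j:\ \forall_{k\in F}\ s_k(\sigma)\subseteq x_k\}.
\]

Suppose that $N(x\restriction n)\setminus D\notin\J_F(z)$ for all $n$. Then these sets belong to an ultrafilter $\cV$ disjoint from $\J_F(z)$. As above, $\cV$ is good and $\Th(\cV)\subseteq F$, so $\Th(\cV)=F$ by minimality. Thus for each $k\in F$ the ultrafilter $\pi_k(\cV)$ is thin and has limit $x_k\notin\Q_{i_k}$. Lemma \ref{lem:thin}(b) gives $D\in\cV$, a contradiction.

Hence there are $n$ and $q$ with $N(u)\setminus D\in\J_F^q(z)$, where $u=x\restriction n$. If $v\in(3^m)^F$ extends $u$ and $v\neq x\restriction m$, then $N(v)\subseteq N(u)\setminus D$. This proves (i). Each $N(x\restriction m)$ belongs to $\cU$, and so does not belong to $\J_F(z)$. Therefore (ii) is witnessed by $v=x\restriction m$ with $m$ large enough.
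\end{proof}

\begin{theorem}
\label{thm:main}
For every $0<\alpha<\omega_1$, the family $\cM_\alpha$ is an $\Fsd$ ideal on $\Omega$ with the following properties.
\begin{itemize}
    \item[(a)] If $\cM_\alpha\subseteq H\in\hP_\alpha$, then $\Omega$ is the union of three members of $H$.
    \item[(b)] There is no $\hP_\alpha$ ideal $\J$ with $\cM_\alpha\leq_K\J$.
\end{itemize}
In particular, for $\alpha\geq3$ no extension and no restriction of $\cM_\alpha$ is a Farah ideal.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:ideal}(a) and \ref{lem:null}, $\cM_\alpha$ is an ideal. A set $A$ is outside $\cM_\alpha$ if and only if, for some $j$, a good ultrafilter on $P_j$ is disjoint from $R^j_A$. So $\cM_\alpha$ is $\Fsd$ by Lemmas \ref{lem:ideal}(c) and \ref{lem:complexity}.

(a): For $i\in3$ define $g_i:\cP(3^{<\omega})\to\cP(\Omega)$ by
\[
g_i(B)=\{c\in\Omega:\ c(s)=i\text{ for some }s\in B\cap\mathrm{dom}(c)\}.
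\]
This map preserves inclusion, and it is continuous because each $c$ has a finite domain. Hence $g_i^{-1}[H]\in\hP_\alpha$. By Lemma \ref{lem:null}, $g_i^{-1}[H]$ contains all $i$-brooms. Applying Lemma \ref{lem:branches} three times, we find $x\in3^\omega$ such that $g_i(A_x)\in H$ for all $i\in3$. Each $c\in\Omega_n$ belongs to $g_i(A_x)$ for $i=c(x\restriction(n+1))$, so
\[
\Omega=g_0(A_x)\cup g_1(A_x)\cup g_2(A_x).
\]

(b): If $f$ witnesses $\cM_\alpha\leq_K\J$ for an $\hP_\alpha$ ideal $\J$, then $H=\{A\subseteq\Omega:\ f^{-1}[A]\in\J\}$ is an $\hP_\alpha$ ideal containing $\cM_\alpha$. This contradicts (a).
\end{proof}

\begin{corollary}
\label{cor:unbounded}
No analytic ideal is Kat\v{e}tov above all $\Fsd$ ideals.
\end{corollary}

\begin{proof}
By \cite{Sakai}, every analytic ideal is contained in a Borel ideal. By Theorem \ref{thm:Dyck}, the latter is $\hP_\alpha$ for some $\alpha>0$, so it is not above $\cM_\alpha$.
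\end{proof}

A non-tall ideal is Kat\v{e}tov below every ideal, so for $\alpha\geq3$ any ideal as in Theorem \ref{thm:main} is tall. If we only require that the ideal itself is not $\hP_\alpha$, then we can also control its Kat\v{e}tov type.

\begin{theorem}
\label{thm:antichain}
Let $0<\alpha<\omega_1$. Every $\Fs$ ideal is $\leq_K$-equivalent to an $\Fsd$ ideal that is not $\hP_\alpha$. In particular, among the $\Fsd$ ideals that are not $\hP_\alpha$ one can find:
\begin{itemize}
    \item[(a)] a non-tall ideal,
    \item[(b)] $\cc$ pairwise $\leq_K$-incomparable tall ideals.
\end{itemize}
\end{theorem}

\begin{proof}
We keep using the scheme from Definition \ref{def:main}. Let $\cE$ be an $\Fs$ ideal on $\omega$, and let $\ell:X\to\omega$ take the value $n$ on $X_n$. Define $\cB$ as the family of those $Y\subseteq X$ that belong to no good ultrafilter $\cU$ with $\ell(\cU)\cap\cE=\emptyset$. This family is hereditary, closed under finite unions, and contains $\ell^{-1}[E]$ for all $E\in\cE$. It is $\Fsd$ by Lemma \ref{lem:complexity}, applied with $j=1$, $Z=\cP(X)$ and
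\[
R_Y=\{X\setminus Y\}\cup\{\ell^{-1}[E]:\ E\in\cE\}.
\]

For $x\in3^\omega$ choose $h_x:\omega\to X$ with $h_x(n)\in K(A_x,0)\cap X_n$ for all $n$. Any $E\notin\cE$ belongs to an ultrafilter disjoint from $\cE$, and the image of this ultrafilter under $h_x$ is good by (S3). So $h_x[E]\notin\cB$. It follows that $\cB$ is an ideal and that $h_x$ witnesses $\cB\leq_K\cE$. The map $\ell$ witnesses $\cE\leq_K\cB$.

Suppose that $\cB\in\hP_\alpha$. Then for each $i\in3$ the set $\{B\subseteq 3^{<\omega}:\ X\cap(B\times\{i\})\in\cB\}$ is $\hP_\alpha$, and it contains all $i$-brooms by Lemma \ref{lem:null}. Lemma \ref{lem:branches} gives $x$ with $X\cap(A_x\times3)\in\cB$. But this set contains $h_x[\omega]\notin\cB$, a contradiction.

For (a) take $\cE=\Fin$. For (b) recall that $\cP(\omega)/\Fin$ embeds into the Kat\v{e}tov order on summable ideals (see \cite{GM,Mrozek}). Hence there are $\cc$ pairwise $\leq_K$-incomparable $\Fs$ ideals. The corresponding ideals $\cB$ are pairwise incomparable as well, and therefore tall.
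\end{proof}

We close this section by deducing from known results that Theorem \ref{thm:main} is sharp for $\alpha\geq3$.

\begin{proposition}
\label{prop:sharp}
Let $\I$ be an ideal on $\omega$.
\begin{itemize}
    \item[(a)] If $\I$ is $\Fsd$, then it is contained in a hereditary $\Fs$ set no two members of which cover $\omega$.
    \item[(b)] If $\I$ is $\Gds$, then it is contained in an $\Fs$ ideal.
\end{itemize}
\end{proposition}

\begin{proof}
(a): By \cite[Theorem 9.1]{DSR}, every $\mathbf{\Pi^0_4}$ ideal is contained in an $\Fs$ set disjoint from its dual filter. Write such a set for $\I$ as an increasing union of compact sets $C_n$. Their hereditary closures are again compact and disjoint from the dual filter, so we may assume that each $C_n$ is hereditary. Then
\[
L=\bigcup_{n\in\omega}\{A\in C_n:\ \omega\setminus A\notin C_n\}
\]
is a hereditary $\Fs$ set containing $\I$. Suppose that $A,B\in L$, as witnessed by $n$ and $m\leq n$ respectively. If $A\cup B=\omega$, then $\omega\setminus A\subseteq B\in C_n$, which is impossible.

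(b): Every $\Gds$ ideal is a P$^+$-ideal \cite[Corollary 2.7]{BGL}, and every Borel ideal contained in a P$^+$-ideal is contained in an $\Fs$ ideal \cite[Theorem 3.2.7]{Meza}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Farah ideals need not be countably $2$-determined}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we apply Definition \ref{def:scheme} to another scheme. It is modelled on the standard perfect Luzin gap (cf. \cite{Farah,Todorcevic}).

\begin{theorem}
There is a Farah ideal that is contained in no countably $2$-determined ideal.
\end{theorem}

\begin{proof}
Let $S_n=\{n\}\times3^{\leq n}$ and $X_n=S_n\times2$. We write the elements of $X_n$ as triples $(n,t,i)$. For $x\in3^\omega$ put
\[
Y_x=\{(n,x\restriction p,x(p)):\ p\leq n,\ x(p)\neq2,\ x(l)=2\text{ for all }p<l\leq n\},
\]
\[
K_x=\{(n,t,1-i):\ (n,t,i)\in Y_x\}.
\]
Both sets depend continuously on $x$ and have at most one element in each $X_n$. Declare the sets $K_x$, for $x\in3^\omega$, safe. Call a free ultrafilter good if it contains no $Y_x$ with $x\notin\Q_2$.

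For $t\in3^{<\omega}$ and $i\in2$ let $L_{t,i}=\{(n,t,i):\ n\geq\lh(t)\}$. If $x\notin\Q_2$, then $Y_x\cap L_{t,i}$ is finite. If $(n,t,i)\in Y_x\cap K_y$, then $t$ is the longest common initial segment of $x$ and $y$. Consequently $Y_x\cap K_y$ is finite for all $x\notin\Q_2$ and all $y$, which gives (S3). So we have a scheme. Let $\cM$ be its ideal. By Lemma \ref{lem:ideal}(b), $\widehat{Y_x}\in\cM$ for all $x\notin\Q_2$.

We show that $\cM$ is Farah. If $x\in\Q_2$, then $Y_x$ is empty or differs from some $L_{t,i}$ by a finite set. Hence a free ultrafilter on $X$ is good if and only if it is disjoint from one of the following countably many closed families:
\[
\{Y_x:\ x\in3^\omega\},\qquad\{X\setminus L_{t,i}\}\quad(t\in3^{<\omega},\ i\in2).
\]
Fix $j\geq1$ and families $\cD_0,\ldots,\cD_{j-1}$ from this list. Consider the set $G$ of those $A\subseteq\Omega$ for which some free ultrafilter on $P_j$ is disjoint from
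\[
R_A=R^j_A\cup\{\pi_k^{-1}[D]:\ k<j,\ D\in\cD_k\}.
\]
Then $G$ is closed under supersets. In the notation of Lemma \ref{lem:compact} we have $G=\{A:\ P_j\notin\J(A)\}$, so $G$ is $\Gd$. The complement of $\cM$ is the union of these countably many sets $G$. By Theorem \ref{thm:weak}, $\cM$ is Farah.

It remains to show that $\Omega\in C^{(2)}$ for every hereditary closed $C$ with $\cM\subseteq C^{(1)}$. The closed sets $\{x:\ \widehat{Y_x}\setminus F\in C\}$, for finite $F\subseteq\Omega$, cover $3^\omega\setminus\Q_2$. By the Baire category theorem one of them contains some $[t]$. Put $x_i=t\cat(i)\cat\langle2\rangle_\infty$ for $i\in2$. Then $\widehat{Y_{x_0}},\widehat{Y_{x_1}}\in C^{(1)}$. Since $L_{t,i}\subseteq Y_{x_i}$, these two sets cover $\Omega_n$ for all $n\geq\lh(t)$. Thus $\Omega\in C^{(2)}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sets of ideal limit points}
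%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}
There are an $\Fsd$ ideal $\I$, a separable, first countable, locally compact Hausdorff space $Z$, and a sequence $z$ in $Z$ such that $\Lambda_z(\I)$ is not $\Fs$.
\end{theorem}

\begin{proof}
Let $P=3^\omega\setminus\Q_0$. Define $\I$ as the family of those $B\subseteq3^{<\omega}$ that are finite unions of $0$-thin sets and have finite intersection with $A_x$ for all $x\in P$. This is an ideal. By Lemma \ref{lem:thin}(a), finite unions of $0$-thin sets form an $\Fs$ family. By Lemma \ref{lem:thin}(b), such a union $B$ is outside $\I$ if and only if, for some node $s$, the set $\{t\in B:\ s\subseteq t\}$ is a chain on which $\|\cdot\|_0$ is unbounded. For a fixed $s$ this is a $\Gd$ condition, so $\I$ is $\Fsd$.

Fix an injection $\nu$ from the set of finite sequences of nodes into $\omega$. By a \emph{fan} we mean a pair $a=(s,(x_k)_{k\in\omega})$, where $s$ is a node ending with $1$, and for every $k$ we have $x_k\in P$ and
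\[
s^a_k:=s\cat\langle0\rangle_{n_k}\cat(1)\subseteq x_k,\qquad\text{where }n_k=\nu(x_0\restriction k,\ldots,x_{k-1}\restriction k).
\]
The numbers $n_k$ are pairwise distinct. Moreover, two different fans with the same $s$ have only finitely many of these numbers in common.

Let $Z$ be the disjoint union of $3^{<\omega}$, $P$ and the set of all fans. Nodes are isolated. The basic neighbourhoods of $x\in P$ and of a fan $a=(s,(x_k)_k)$ are, for $m\in\omega$,
\[
U(x,m)=\{x\}\cup\{x\restriction n:\ n\geq m\},\qquad U(a,m)=\{a\}\cup\bigcup_{k\geq m}U(x_k,\lh(s^a_k)).
\]
These sets are compact and open, $Z$ is first countable, and $3^{<\omega}$ is dense in $Z$.

To see that $Z$ is Hausdorff, give $3^{<\omega}\cup3^\omega$ its usual compact metrizable topology. The map from $Z$ to this space that fixes $3^{<\omega}\cup P$ and sends $(s,(x_k)_k)$ to $s\cat\langle0\rangle_\infty$ is continuous, since $n_k\to\infty$. Two distinct points with the same image must be fans $a,a'$ with the same $s$. In that case $U(a,m)\cap U(a',m)=\emptyset$ for large $m$.

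Let $z:3^{<\omega}\to Z$ be the inclusion, viewed as a sequence. We claim that $\Lambda_z(\I)=P$. Each $x\in P$ is the limit of $z\restriction A_x$, and $A_x\notin\I$. No node is an $\I$-limit point, as $z$ is injective. Suppose that $z\restriction B$ converges to a fan $a=(s,(x_k)_k)$. Then each $F_k=B\cap U(x_k,\lh(s^a_k))$ is a finite chain of extensions of $s^a_k$, and $B\setminus\bigcup_kF_k$ is finite. All nodes splitting $\bigcup_kF_k$ have the form $s\cat\langle0\rangle_n$, so this set is $0$-thin (recall that $e(0)=0$). Each $A_x$ meets at most one $F_k$. Hence $B\in\I$, and the claim follows.

Suppose that $P=\bigcup_nD_n$, where each $D_n$ is closed in $Z$. By the Baire category theorem, some $D_n$ is dense in some $[s]$ with respect to the usual topology of $3^\omega$. We may assume that $s$ ends with $1$. Since $n_k$ depends only on $x_0,\ldots,x_{k-1}$, we can recursively choose $x_k\in D_n$ so that $a=(s,(x_k)_k)$ is a fan. Then $x_k\to a$ in $Z$, so $a\in D_n\subseteq P$, a contradiction.
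\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL}
M. Balcerzak, S. G{\l}\c{a}b and P. Leonetti, \emph{Topological complexity of ideal limit points}, Ann. Pure Appl. Logic \textbf{177} (2026), Paper No. 103738.

\bibitem{DSR}
G. Debs and J. Saint Raymond, \emph{Filter descriptive classes of Borel functions}, Fund. Math. \textbf{204} (2009), 189--213.

\bibitem{Dougherty}
R. Dougherty, \emph{Monotone but not positive subsets of the Cantor space}, J. Symb. Logic \textbf{52} (1987), 817--818.

\bibitem{Dyck}
S. D. Dyck, \emph{Some applications of positive formulas in descriptive set theory and logic}, Ph.D. thesis, University of California, Berkeley, 1983.

\bibitem{Farah}
I. Farah, \emph{Luzin gaps}, Trans. Amer. Math. Soc. \textbf{356} (2004), 2197--2239.

\bibitem{Biba}
I. Farah, \emph{Biba's trick, with applications}, arXiv:2412.09716.

\bibitem{FS}
I. Farah and S. Solecki, \emph{Two $F_{\sigma\delta}$ ideals}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1971--1975.

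\bibitem{GM}
O. Guzm\'{a}n-Gonz\'{a}lez and D. Meza-Alc\'{a}ntara, \emph{Some structural aspects of the Kat\v{e}tov order on Borel ideals}, Order \textbf{33} (2016), 189--194.

\bibitem{HZZ26}
J. He, J. Zhuang and Y. Zhou, \emph{Closed maximal eventually different families for $\mathbf{\Sigma^0_3}$ and weakly Farah ideals}, arXiv:2610.28275.

\bibitem{HZZ22}
X. He, H. Zhang and S. Zhang, \emph{The Borel complexity of ideal limit points}, Topology Appl. \textbf{312} (2022), Paper No. 108061.

\bibitem{HM}
M. Hru\v{s}\'{a}k and D. Meza-Alc\'{a}ntara, \emph{Comparison game on Borel ideals}, Comment. Math. Univ. Carolin. \textbf{52} (2011), 191--204.

\bibitem{Kechris}
A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol. 156, Springer, New York, 1995.

\bibitem{Kovarik}
V. Kova\v{r}\'{i}k, \emph{Complexities and representations of $\mathcal{F}$-Borel spaces}, arXiv:1804.08367.

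\bibitem{Kwela}
A. Kwela, \emph{On Farah ideals and beyond}, arXiv:2611.03432.

\bibitem{Meza}
D. Meza-Alc\'{a}ntara, \emph{Ideals and filters on countable sets}, Ph.D. thesis, Universidad Nacional Aut\'{o}noma de M\'{e}xico, 2009.

\bibitem{Mrozek}
N. Mro\.{z}ek, \emph{Some applications of the Kat\v{e}tov order on Borel ideals}, Bull. Pol. Acad. Sci. Math. \textbf{64} (2016), 21--28.

\bibitem{Sakai}
H. Sakai, \emph{On Kat\v{e}tov and Kat\v{e}tov--Blass orders on analytic P-ideals and Borel ideals}, Arch. Math. Logic \textbf{57} (2018), 317--327.

\bibitem{Talagrand}
M. Talagrand, \emph{Choquet simplexes whose set of extreme points is $K$-analytic}, Ann. Inst. Fourier (Grenoble) \textbf{35} (1985), 195--206.

\bibitem{Todorcevic}
S. Todor\v{c}evi\'{c}, \emph{Analytic gaps}, Fund. Math. \textbf{150} (1996), 55--66.

\end{thebibliography}

\end{document}
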